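\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}

\subjclass[2020]{16G20, 16G60, 16E10, 16E40}

\begin{document}

\title{A no loop theorem for bricks and the rigid-brick conjecture}
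\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite-dimensional algebras over algebraically closed fields, we extend the strong no loop theorem from simple modules to bricks. A brick of finite projective or injective dimension has no self-extensions, provided that it is left finite or stable for a weight in the $\tau$-tilting fan. It follows that an algebra of finite global dimension is $E$-finite exactly when all its stable bricks are rigid.

We then show that rigidity of stable bricks makes the exchange relations of $\tau$-tilting theory multiplicity-free, and that an $E$-finite algebra is brick-finite if almost all its exchange relations have at most two terms. This proves the rigid-brick conjecture for all algebras with at most three simple modules. For those of finite global dimension, it also proves the second brick-Brauer--Thrall conjecture and Demonet's conjecture. In general, all three conjectures remain open.
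\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and $A$ a basic finite-dimensional $k$-algebra. The number $n$ of simple $A$-modules is the \emph{rank} of $A$. Modules are finite-dimensional left modules, counted up to isomorphism, and ``almost all'' means all but finitely many. A module $B$ is a \emph{brick} if $\End_A(B)\simeq k$, and is \emph{rigid} if $\Ext^1_A(B,B)=0$. The algebra is \emph{brick-finite} if it has finitely many bricks. The remaining terminology is recalled in Section \ref{sec:prelim}, and \cite{ASS} is our general reference.

\medskip

By \cite{DIJ}, bricks govern finiteness in $\tau$-tilting theory as indecomposables do in the classical theory. Three conjectures describe what should happen when there are infinitely many of them. The first is due to Mousavand \cite{Mo} (see also \cite{STV}), the second is a question of Demonet \cite[Question 3.49]{De}, and the third is the problem that motivates \cite{MP1}.

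\begin{conjecture}[Second brick-Brauer--Thrall conjecture]\label{conj:bbt}
A brick-infinite algebra has infinitely many bricks of some fixed dimension.
\end{conjecture}

\begin{conjecture}[Demonet's conjecture]\label{conj:dem}
An $E$-finite algebra is brick-finite. Here \emph{$E$-finite} means that the $\tau$-tilting fan $\F_A$ contains every integral vector.
\end{conjecture}

\begin{conjecture}[Rigid-brick conjecture]\label{conj:rigid}
If almost all bricks of $A$ are rigid, then $A$ is brick-finite.
\end{conjecture}

Mousavand and Paquette \cite{MP3} proved that Conjecture \ref{conj:dem} implies Conjecture \ref{conj:bbt}, which in turn implies Conjecture \ref{conj:rigid} by Voigt's Lemma. They also settled the version of Conjecture \ref{conj:rigid} in which ``rigid'' is replaced by ``$\tau$-rigid'': first when the hypothesis holds for all bricks \cite{MP1}, and then when it holds for almost all of them \cite{MP2}. For further recent progress, see \cite{As3,Sc}.

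\medskip

Conjecture \ref{conj:rigid} seems to concern very special algebras, since a brick-finite algebra may well have non-rigid bricks. Our first aim is to show that such bricks can only occur for a homological reason. The model is the no loop theorem of Lenzing \cite{Le} and Igusa \cite{Ig}, and its strong form due to Igusa, Liu and Paquette \cite{ILP}: a simple module of finite projective or injective dimension is rigid. To state the result, put
\[
h(A):=\dim_k A/[A,A]-n ,
\]
where $[A,A]$ is the linear span of the commutators. By \cite{Le}, we have $h(A)=0$ if $A$ has finite global dimension. The condition $h(A)=0$ passes to quotient algebras.

\begin{theorem}[Theorem \ref{thm:noloop}]\label{thm:A}
Let $B$ be a brick which is left finite, or which is stable for a weight in $\F_A$. Then:
\begin{enumerate}
\item $\dim_k\Ext^1_A(B,B)\le h(A)$;
\item if $B$ has finite projective or injective dimension, then $B$ is rigid.
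\end{enumerate}
In particular, both assertions hold for every brick over a brick-finite algebra.
\end{theorem}

Simple modules always satisfy the hypothesis, so part (2) contains the strong no loop theorem. Some hypothesis on $B$ is needed, and an open orbit is not enough (Example \ref{ex}). As in \cite{Le,Ig,ILP}, the proof uses traces. Here the trace is taken on a self-extension of $B$, viewed as a module over the dual numbers.

Combined with \cite{MP3}, Theorem \ref{thm:A} shows that a single non-rigid stable brick of finite projective dimension forces an infinite family of bricks of the same dimension. It also gives the following characterization.

\begin{theorem}[Corollary \ref{cor:char}]\label{thm:B}
Suppose that $A$ has finite global dimension or, more generally, that $h(A)=0$. The following are equivalent:
\begin{enumerate}
\item $A$ is $E$-finite;
\item every stable brick is rigid;
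\item almost all stable bricks are rigid;
\item there are only finitely many stable bricks of each dimension.
\end{enumerate}
\end{theorem}

Thus, for algebras of finite global dimension, Demonet's conjecture is equivalent to the form of the rigid-brick conjecture in which only the stable bricks are assumed rigid.

\medskip

Our second aim is to use rigidity to prove finiteness. In Section \ref{sec:exchange} we show that, under the conditions of Theorem \ref{thm:B}, every exchange relation between $g$-vectors has coefficients $0$ and $1$. This is a strong restriction, since without a homological hypothesis the coefficients are unbounded already for brick-finite algebras of rank two \cite{AHIKM2}. In Section \ref{sec:convex} we show that Demonet's conjecture holds whenever almost all exchange relations have at most two terms (Theorem \ref{thm:convex}). These two results meet in rank three.

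\begin{theorem}[Theorem \ref{thm:three} and Corollary \ref{cor:three}]\label{thm:C}
Let $A$ have rank at most three.
\begin{enumerate}
\item If almost all stable bricks are rigid, then $A$ is brick-finite. In particular, Conjecture \ref{conj:rigid} holds for $A$.
\item If $A$ has finite global dimension, or if $h(A)=0$, then Conjectures \ref{conj:bbt} and \ref{conj:dem} hold for $A$.
\end{enumerate}
\end{theorem}

No tameness is assumed. Our results fall short of the conjectures in general. From rank four on, exchange relations with three terms occur even when all bricks are rigid, and our argument does not control them. Corollary \ref{cor:remaining} shows that, for algebras of finite global dimension, they are the only obstacle left.

\section{Notation and background}\label{sec:prelim}

We fix a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents of $A$. For a module $T$, we write $\Fac T$ for the class of quotients of direct sums of copies of $T$. A brick is \emph{left finite} if the smallest torsion class containing it is functorially finite. Over a brick-finite algebra, every brick is left finite \cite{DIJ}.

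\subsection{The $\tau$-tilting fan}
By a \emph{complex} we mean an object $X=(P_1\to P_0)$ of $K^b(\proj A)$ concentrated in degrees $-1$ and $0$. Its \emph{$g$-vector} is $[X]=[P_0]-[P_1]\in K_0(\proj A)\simeq\mathbb Z^n$. Put $E(X,Y)=\Hom(X,Y[1])$. The complex $X$ is \emph{presilting} if $E(X,X)=0$, and \emph{silting} if it moreover has $n$ non-isomorphic indecomposable summands. We use the following facts from \cite{AIR,DIJ,DF}.

Every presilting complex $U$ is a summand of a silting complex, and the $g$-vectors of the indecomposable summands of a basic silting complex form a basis of $\mathbb Z^n$. Let $C(U)\subseteq \mathbb R^n$ be the cone spanned by the $g$-vectors of the summands of $U$. These cones form the simplicial fan $\F_A$, whose support we denote by $|\F_A|$. The algebra $A$ is brick-finite if and only if $\F_A$ is finite, and then $|\F_A|=\mathbb R^n$.

A basic presilting complex $U=U_1\oplus\dots\oplus U_{n-1}$ with $n-1$ indecomposable summands has exactly two indecomposable complements $X$ and $X'$. They are joined by a triangle whose middle term lies in $\add U$, which gives the \emph{exchange relation}
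\begin{equation}\label{eq:exchange}
[X]+[X']=\sum_{i=1}^{n-1}a_i[U_i],\qquad a_i\in\mathbb Z_{\ge0}.
\end{equation}
We call $C(U)$ a \emph{wall}, and $w(U):=\sum_i a_i$ the \emph{number of terms} of the relation.

Each integral $g\in|\F_A|$ is the $g$-vector of a unique presilting complex $X_g$. For two such vectors, put $e(g,h)=\dim_kE(X_g,X_h)$. A presilting complex $P_1\to P_0$ has a dense orbit in $\Hom_A(P_1,P_0)$. Any two complexes with the same $g$-vector lie in a common space $\Hom_A(P_1,P_0)$ after adding contractible summands. So upper semicontinuity gives
\begin{equation}\label{eq:semi}
e(g,h)\le\dim_kE(X_g,Y)\quad\text{and}\quad e(h,g)\le\dim_kE(Y,X_g)\qquad\text{whenever }[Y]=h.
\end{equation}

\subsection{Stability and reduction}
A vector $\theta\in\mathbb R^n$ is a linear form on dimension vectors, through $[P](M)=\dim_k\Hom_A(P,M)$. Following \cite{Ki}, a module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(L)\le0$ for all submodules $L$. These modules form an extension-closed abelian subcategory $\W_\theta$, whose simple objects are the \emph{$\theta$-stable} modules. A brick is \emph{stable} if it is $\theta$-stable for some $\theta$. This amounts to finitely many linear conditions with integer coefficients, so $\theta$ can be chosen integral.

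\begin{theorem}[\cite{Ja,BST,Yu,As2}]\label{thm:reduction}
Let $U$ be a basic presilting complex with $r$ indecomposable summands, and let $\theta$ lie in the relative interior of $C(U)$. There are a basic support $\tau$-tilting module $T$ and a basic quotient $A_U$ of the endomorphism algebra of $T$, of rank $n-r$, with the following properties.
\begin{enumerate}
\item $\W_\theta\subseteq\Fac T$, and $\Hom_A(T,-)$ induces an equivalence $\W_\theta\simeq\modu A_U$.
\item $K_0(\proj A_U)$ is the quotient of $K_0(\proj A)$ by the $g$-vectors of the summands of $U$. The projection maps the cones of $\F_A$ containing $C(U)$ bijectively onto the cones of $\F_{A_U}$. It sends the $g$-vectors of their indecomposable summands outside $\add U$ to $g$-vectors of indecomposable presilting complexes.
\end{enumerate}
\end{theorem}

By Voigt's Lemma, there are only finitely many rigid modules of each dimension. We use this together with the following result.

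\begin{theorem}[{\cite[Theorem A]{MP3}}]\label{thm:MP}
If $A$ is not $E$-finite, then it has infinitely many stable bricks with the same dimension vector.
\end{theorem}

\section{Traces and self-extensions of bricks}\label{sec:trace}

Let $R=k[\ep]/(\ep^2)$. Consider a module $B$ and a class $\eta\in\Ext^1_A(B,B)$, represented by
\[
0\longrightarrow B\xrightarrow{\ \iota\ }Y\xrightarrow{\ \pi\ }B\longrightarrow0 .
\]
Letting $\ep$ act as $\iota\pi$ makes $Y$ an $A\otimes_kR$-module which is free over $R$. Define a linear form $\chi_\eta$ on $A$ by
\[
\tr_R(a\,|\,Y)=\tr_k(a\,|\,B)+\ep\,\chi_\eta(a).
\]
If $\eta$ is given by a derivation $A\to\End_k(B)$, then $\chi_\eta$ is the trace of this derivation. Hence $\chi_\eta$ depends linearly on $\eta$. It vanishes on commutators. It also vanishes on each $e_i$, since the trace of an idempotent on a free $R$-module is the rank of its image. As $[A,A]\subseteq\rad A$, the linear forms with these two properties make up a space of dimension $h(A)$.

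We show that $\chi_\eta$ vanishes under a homological hypothesis, and that it detects $\eta$ under a $\tau$-tilting hypothesis.

\begin{proposition}\label{prop:vanish}
If $B$ has finite projective or injective dimension, then $\chi_\eta=0$ for all $\eta\in\Ext^1_A(B,B)$.
\end{proposition}

\begin{proof}
Suppose that $B$ has projective dimension $d<\infty$. Take a minimal projective resolution of $Y$ over $A\otimes_kR$. Its terms have the form $P_i\otimes_kR$ with $P_i\in\proj A$. Since $Y$ and all the terms are free over $R$, the resolution splits as a complex of $R$-modules. Its reduction modulo $\ep$ is therefore a projective resolution of $B$. This resolution is minimal, because its differentials take values in the radical. So $P_i=0$ for $i>d$, and additivity of the trace gives
\[
\tr_R(a\,|\,Y)=\sum_{i=0}^d(-1)^i\tr_R(a\,|\,P_i\otimes_kR)=\sum_{i=0}^d(-1)^i\tr_k(a\,|\,P_i)\in k .
\]
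Thus $\chi_\eta(a)=0$. If $B$ has finite injective dimension, we apply this to the dual modules over $A^{\rm op}$. Dualizing does not change traces.
\end{proof}

\begin{definition}
A brick $B$ is \emph{$\tau$-simple} if there is a basic support $\tau$-tilting module $T$ such that $B\in\Fac T$ and $\dim_k\Hom_A(T,B)=1$.
\end{definition}

\begin{lemma}\label{lem:simple}
A brick $B$ is $\tau$-simple if it is left finite, or if it is $\theta$-stable for some $\theta\in|\F_A|$.
\end{lemma}

\begin{proof}
In the second case, take $T$ as in Theorem \ref{thm:reduction}. Then $\Hom_A(T,B)$ is a simple module over a basic algebra, so it has dimension one.

In the first case, let $T$ be the basic support $\tau$-tilting module such that $\Fac T$ is the smallest torsion class containing $B$. By \cite[Theorem 2.3 and Lemma 2.5]{As1}, we have $B\simeq T_1/K$, where $T_1$ is an indecomposable summand of $T$ and $K$ is the sum of the images of the radical maps $T\to T_1$. As $K\in\Fac T$, we have $\Ext^1_A(T,K)=0$. Hence $\Hom_A(T,T_1)\to\Hom_A(T,B)$ is surjective. It kills the radical maps, and these have codimension one.
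\end{proof}

\begin{proposition}\label{prop:detect}
If $B$ is $\tau$-simple and $0\neq\eta\in\Ext^1_A(B,B)$, then $\chi_\eta\ne0$.
\end{proposition}

\begin{proof}
Let $T$ be as in the definition. Since $\Fac T$ is a torsion class, it contains $Y$. As $\Ext^1_A(T,B)=0$, there is a map $u:T\to Y$ such that $\pi u$ spans $\Hom_A(T,B)$. The maps $u$ and $\ep u=\iota\pi u$ form a basis of $\Hom_A(T,Y)$, so this is a free $R$-module of rank one.

We first find an endomorphism of $T$ which acts on it as a nonzero multiple of $\ep$. The map $\pi u$ is a right $\add T$-approximation of $B$, and it is surjective because $B\in\Fac T$. The module $T$ is tilting over its faithful quotient of $A$ \cite[Proposition 2.2]{AIR}, so the kernel $K$ of $\pi u$ lies in $\Fac T$ \cite[VI.2.5]{ASS}. If $u(K)=0$, then $u$ induces a section of $\pi$, contrary to $\eta\neq0$. So there is a map $\varphi:T\to K\subseteq T$ with $u\varphi\ne0$. Since $\pi u\varphi=0$, we get
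\[
u\varphi=c\,\ep u\qquad\text{with }c\in k\setminus\{0\}.
\]
Hence precomposition with $\varphi$ has $R$-trace $c\ep$ on $\Hom_A(T,Y)$.

We now compute this trace from a minimal projective presentation $P_1\to P_0\to T$. Since $Y\in\Fac T$, we have $\Hom_A(Y,\tau T)=0$. By \cite[Proposition 2.4]{AIR}, the sequence of free $R$-modules
\[
0\longrightarrow\Hom_A(T,Y)\longrightarrow\Hom_A(P_0,Y)\longrightarrow\Hom_A(P_1,Y)\longrightarrow0
\]
is exact. Lift $\varphi$ to endomorphisms $\varphi_j$ of $P_j$, for $j=0,1$. Write $P_j$ as a direct sum of modules $Ae_i$, so that $\varphi_j$ is a matrix with entries in $A$, and let $b_j\in A$ be the sum of its diagonal entries. Identifying $\Hom_A(Ae_i,Y)$ with $e_iY$, we see that $\varphi_j$ has $R$-trace $\tr_R(b_j\,|\,Y)$ on $\Hom_A(P_j,Y)$. Therefore $c\ep=\tr_R(b_0-b_1\,|\,Y)$, that is, $\chi_\eta(b_0-b_1)=c\ne0$.
\end{proof}

\begin{theorem}\label{thm:noloop}
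Let $B$ be a $\tau$-simple brick. Then $\dim_k\Ext^1_A(B,B)\le h(A)$. If $B$ has finite projective or injective dimension, then $B$ is rigid.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:detect}, the linear map $\eta\mapsto\chi_\eta$ is injective. Its target has dimension $h(A)$. Under the homological hypothesis, the map is zero by Proposition \ref{prop:vanish}.
\end{proof}

Together with Lemma \ref{lem:simple}, this proves Theorem \ref{thm:A}. A simple module is $\tau$-simple with $T=A$, so we recover the strong no loop theorem of \cite{ILP}.

\begin{corollary}\label{cor:char}
\leavevmode
\begin{enumerate}
\item Let $B$ be a non-rigid stable brick. Suppose that $B$ has finite projective or injective dimension, or that $\dim_k\Ext^1_A(B,B)>h(A)$. Then $A$ is not $E$-finite, and it has infinitely many stable bricks of one dimension.
\item If $h(A)=0$, then the four conditions of Theorem \ref{thm:B} are equivalent.
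\end{enumerate}
\end{corollary}

\begin{proof}
Over an $E$-finite algebra, every stable brick is stable for a weight in $|\F_A|$, and so is $\tau$-simple. Hence the first assertion follows from Theorems \ref{thm:noloop} and \ref{thm:MP}. The same observation gives the implication $(1)\Rightarrow(2)$ in Theorem \ref{thm:B}. The implication $(2)\Rightarrow(3)$ is trivial, $(3)\Rightarrow(4)$ is Voigt's Lemma, and $(4)\Rightarrow(1)$ is Theorem \ref{thm:MP}.
\end{proof}

The next example marks the limits of these results. It uses the familiar device of homogenizing a quadratic presentation.

\begin{example}\label{ex}
Let $\Lambda$ be a $k$-algebra with generators $x_1,\dots,x_r$ and finitely many relations of degree at most two. Consider the quiver with arrows $z,x_1,\dots,x_r$ from $1$ to $2$, and arrows $z',x_1',\dots,x_r'$ from $2$ to $3$. Impose the relations $z'x_i=x_i'z$. Impose also the relations of $\Lambda$, with the monomials $x_ix_j$, $x_i$ and $1$ replaced by $x_i'x_j$, $z'x_i$ and $z'z$. The resulting algebra $A$ has global dimension at most two. The modules on which $z$ and $z'$ are invertible form an extension-closed subcategory, equivalent to the category of finite-dimensional $\Lambda$-modules.
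\begin{enumerate}
\item Take $\Lambda=k[x]/(x^2)$. Its simple module gives a stable brick $B$ of dimension vector $(1,1,1)$, which has an open orbit but is not rigid. So ``$\tau$-simple'' cannot be weakened to ``having an open orbit'' in Theorem \ref{thm:noloop}. Moreover, the family given by Corollary \ref{cor:char} need not be a deformation of $B$.
\item Let $k$ have characteristic zero, and take $\Lambda=U(\mathfrak{sl}_2)$. By Weyl's theorem, its finite-dimensional simple modules give infinitely many rigid bricks over $A$ with no homomorphisms and no extensions between distinct members. This gives a negative answer to the question in the last section of \cite{MP2}, which asks whether every such family is finite.
\end{enumerate}
\end{example}

\section{Exchange relations over $E$-finite algebras}\label{sec:exchange}

We now translate rigidity of stable bricks into a property of the fan. The first lemma allows us to pass to reductions, and to move along rational segments.

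\begin{lemma}\label{lem:plane}
Let $A$ be $E$-finite.
\begin{enumerate}
\item Every rational subspace of $\mathbb R^n$ of dimension at most two is covered by finitely many cones of $\F_A$.
\item Every reduction $A_U$ is $E$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to cover the cone spanned by two integral vectors $g$ and $h$. We use induction on $\delta(g,h):=e(g,h)+e(h,g)$. If $\delta(g,h)=0$, then $X_g\oplus X_h$ is presilting, and one cone suffices. Suppose that $\delta(g,h)>0$. Applying \eqref{eq:semi} to $X_g\oplus X_h$ gives
\[
e(g,g+h)\le e(g,h)\qquad\text{and}\qquad e(g+h,g)\le e(h,g).
\]
If $e(g,h)>0$, choose a triangle $X_h\to Y\to X_g\xrightarrow{\alpha}X_h[1]$ with $\alpha\neq0$. Then $Y$ is a complex with $[Y]=g+h$. In the exact sequence
\[
\Hom(X_g,X_g)\longrightarrow E(X_g,X_h)\longrightarrow E(X_g,Y)\longrightarrow E(X_g,X_g)=0,
\]
the identity is sent to $\alpha$. So $e(g,g+h)<e(g,h)$ by \eqref{eq:semi}. Dually, $e(g+h,g)<e(h,g)$ if $e(h,g)>0$. In all cases $\delta(g,g+h)<\delta(g,h)$, and by symmetry $\delta(g+h,h)<\delta(g,h)$. The induction hypothesis now applies to the two cones into which $g+h$ divides the given one.

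(2) Let $h\in\mathbb Z^n$. By (1), some cone of $\F_A$ contains $[U]+th$ for all small $t\geq 0$. It contains $[U]$, so it has $C(U)$ as a face. By Theorem \ref{thm:reduction}, the image of $h$ lies in $|\F_{A_U}|$.
\end{proof}

\begin{proposition}\label{prop:hexagon}
Let $A$ be $E$-finite, and let $V$ be a basic presilting complex with $n-2$ indecomposable summands. Suppose that the two $[V]$-stable bricks are rigid. Then $C(V)$ lies in at most six maximal cones. Moreover, for each wall $C(V\oplus U_1)$, the coefficient of $[U_1]$ in its exchange relation is at most one.
\end{proposition}

\begin{proof}
The algebra $\Gamma=A_V$ has rank two, and it is $E$-finite by Lemma \ref{lem:plane}. Its simple modules correspond to the $[V]$-stable bricks, so its quiver has no loops.

Let $Q$ and $Q'$ be the two indecomposable projective $\Gamma$-modules, in either order. Since $\Gamma$ is $E$-finite, the space $\Hom_\Gamma(Q',Q)$ contains a presilting complex $f$. The presilting condition reads
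\[
\Hom_\Gamma(Q',Q)=\End_\Gamma(Q)\,f+f\,\End_\Gamma(Q').
\]
Hence this space has dimension at most one modulo the square of the radical. So the quiver of $\Gamma$ has at most one arrow in each direction, and every indecomposable $\Gamma$-module is uniserial. A uniserial module of length at least three has a nonzero proper quotient isomorphic to a submodule. The bricks of $\Gamma$ therefore have dimension vector $(1,0)$, $(0,1)$ or $(1,1)$.

By Theorem \ref{thm:reduction}, the $g$-vector of an indecomposable presilting complex over $\Gamma$ vanishes on some brick. As it is primitive, it is one of
\[
\pm(1,0),\qquad\pm(0,1),\qquad\pm(1,-1).
\]
This gives the first assertion. These six vectors are the vertices of a convex hexagon centered at the origin. The exchange relation of $C(V\oplus U_1)$ projects to a relation $x+x'=a_1u$ between three distinct vertices. The midpoint of $x$ and $x'$ lies in the hexagon and is not a vertex, so $a_1/2<1$.
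\end{proof}

\begin{corollary}\label{cor:free}
Let $A$ be $E$-finite with $h(A)=0$. For example, $A$ may be any brick-finite algebra of finite global dimension. Then all coefficients in \eqref{eq:exchange} are $0$ or $1$, and every cone of codimension two lies in at most six maximal cones.
\end{corollary}

\begin{proof}
All stable bricks are rigid by Corollary \ref{cor:char}, so Proposition \ref{prop:hexagon} applies to every $V$.
\end{proof}

\section{Convexity and algebras of rank three}\label{sec:convex}

Let $\rho:|\F_A|\to\mathbb R_{\ge0}$ be the function which is linear on each cone and takes the value $1$ on the $g$-vector of every indecomposable presilting complex. For integral $g$, the number $\rho(g)$ counts the indecomposable summands of $X_g$, with multiplicities. In particular,
\begin{equation}\label{eq:one}
\rho(g)\ge1\qquad\text{for every nonzero integral }g\in|\F_A|.
\end{equation}

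The link between convexity of $\rho$ and exchange relations with at most two terms comes from the study of $g$-polytopes by Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM1}. The idea of using a function that vanishes at a limit of $g$-vectors comes from the $\tau$-convergence argument of \cite{MP1}. That argument uses the Cartan form, and so needs control of endomorphism rings. The function $\rho$ needs no such control.

\begin{theorem}\label{thm:convex}
Let $A$ be $E$-finite. If $w(U)\le2$ for almost all walls $C(U)$, then $A$ is brick-finite.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n\le2$ the assertion follows from Lemma \ref{lem:plane}, so let $n\ge3$.

\emph{Step 1: local finiteness.} Let $V\ne0$ be basic presilting. The algebra $A_V$ is $E$-finite, and its exchange relations are obtained from those of $A$ by deleting terms. By induction, its fan is finite, and hence complete. By Theorem \ref{thm:reduction}, the cone $C(V)$ lies in finitely many cones of $\F_A$, and their union is a neighborhood of the relative interior of $C(V)$. Consequently $|\F_A|\setminus\{0\}$ is open, each of its points has a neighborhood meeting only finitely many cones, and $\rho$ is continuous on it.

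Suppose now that $A$ is brick-infinite, and let $|\cdot|$ be the maximum norm. There are distinct $g$-vectors $g_1,g_2,\dots$ of indecomposable presilting complexes such that $g_m/|g_m|$ converges to some $\theta$. We have $|g_m|\to\infty$, and $\theta\notin|\F_A|$ by local finiteness. So we can choose an open convex neighborhood $N$ of $\theta$ which contains neither $0$ nor any point of the finitely many walls with $w(U)>2$.

\emph{Step 2: $\rho$ is convex on $N\cap\mathbb Q^n$.} Consider a wall $C(U)$ meeting $N$, with complements $X$ and $X'$. Let $\ell$ be the linear form which agrees with $\rho$ on $C(U\oplus X)$. Let $\lambda$ be the linear form which vanishes on $C(U)$ and has $\lambda([X'])=1$. By \eqref{eq:exchange}, we have $\lambda([X])=-1$ and $\ell([X'])=w(U)-1$. Hence, on $C(U\oplus X)\cup C(U\oplus X')$,
\[
\rho=\ell+(2-w(U))\max(\lambda,0).
\]
As $w(U)\le2$, the function $\rho$ is convex across this wall.

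Let $x,y\in N\cap\mathbb Q^n$. The segment joining them lies in $|\F_A|$ by Lemma \ref{lem:plane}. By Step 1, it has a neighborhood inside $N\cap|\F_A|$ which meets finitely many cones. A general nearby segment avoids the cones of codimension at least two and crosses the walls transversally, so $\rho$ is convex along it. By continuity, $\rho$ is convex on the segment from $x$ to $y$.

\emph{Step 3: a Lipschitz bound.} Choose closed cubes $D\subseteq D'\subseteq N$ with a common rational center and rational radii $r$ and $2r$, such that $\theta$ lies in the interior of $D$. Let $M$ be the maximum of $\rho$ on the vertices of $D'$. By convexity, $0\le\rho\le M$ on $D'\cap\mathbb Q^n$. For distinct $x,y\in D\cap\mathbb Q^n$, the point $z=x+r(x-y)/|x-y|$ is a rational point of $D'$, and $x$ lies on the segment from $y$ to $z$. Convexity gives
\[
\rho(x)\le\rho(y)+L\,|x-y|,\qquad\text{where }L=M/r.
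\]
Take $y=g_m/|g_m|$ and let $m\to\infty$. Since $\rho(y)=1/|g_m|\to0$, we obtain
\[
\rho(x)\le L\,|x-\theta|\qquad\text{for all }x\in D\cap\mathbb Q^n .
\]

\emph{Step 4: approximation.} By Dirichlet's theorem, for every $\delta>0$ there are an integer $t\ge1$ and a vector $g\in\mathbb Z^n$ with $|g-t\theta|<\delta$. If $\delta$ is small enough, then $g/t\in D$ and $L\delta<1$. In that case $g\ne0$ and
\[
\rho(g)=t\,\rho(g/t)\le L\,|g-t\theta|<1,
\]
which contradicts \eqref{eq:one}.
\end{proof}

\begin{theorem}\label{thm:three}
Let $A$ have rank at most three. If almost all stable bricks are rigid, then $A$ is brick-finite.
\end{theorem}

\begin{proof}
By Voigt's Lemma, there are finitely many stable bricks of each dimension. So $A$ is $E$-finite by Theorem \ref{thm:MP}. If $n\le2$, we conclude by Lemma \ref{lem:plane}. Let $n=3$, and let $B_1,\dots,B_s$ be the non-rigid stable bricks.

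Call an indecomposable presilting complex $V$ \emph{exceptional} if some $B_i$ is $[V]$-stable. Then $[V]$ lies in the rational plane orthogonal to the dimension vector of $B_i$. By Lemma \ref{lem:plane}, each such plane is covered by finitely many cones, and so contains finitely many rays of $\F_A$. Hence there are only finitely many exceptional $V$. Each of them is a summand of finitely many basic presilting complexes, because $A_V$ is $E$-finite of rank two and thus has a finite fan.

It follows that, for almost all walls $C(U_1\oplus U_2)$, neither $U_1$ nor $U_2$ is exceptional. For such a wall, Proposition \ref{prop:hexagon} with $V=U_2$ gives $a_1\le1$, and with $V=U_1$ it gives $a_2\le1$. So $w(U_1\oplus U_2)\le2$, and Theorem \ref{thm:convex} applies.
\end{proof}

\begin{corollary}\label{cor:three}
Let $A$ be a brick-infinite algebra of rank at most three with $h(A)=0$, for instance of finite global dimension. Then some integral vector lies outside $\F_A$, and $A$ has infinitely many stable bricks with the same dimension vector.
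\end{corollary}

\begin{proof}
If $A$ were $E$-finite, its stable bricks would be rigid by Corollary \ref{cor:char}, contradicting Theorem \ref{thm:three}. The second assertion then follows from Theorem \ref{thm:MP}.
\end{proof}

We close by recording what a counterexample of finite global dimension would have to look like.

\begin{corollary}\label{cor:remaining}
Suppose that $h(A)=0$, and that $A$ fails Conjecture \ref{conj:bbt} or Conjecture \ref{conj:dem}. Then $A$ has rank at least four, and all its stable bricks are rigid. All its exchange relations are multiplicity-free, and infinitely many of them have at least three terms.
\end{corollary}

\begin{proof}
In either case $A$ is brick-infinite and, by Theorem \ref{thm:MP}, $E$-finite. Apply Corollaries \ref{cor:three}, \ref{cor:char} and \ref{cor:free}, and Theorem \ref{thm:convex}.
\end{proof}

\begin{thebibliography}{AHIKM2}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

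\bibitem[AHIKM1]{AHIKM1} T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.

\bibitem[AHIKM2]{AHIKM2} T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno, \emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2}, arXiv:2301.01498.

\bibitem[As1]{As1} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020), no. 16, 4993--5054.

\bibitem[As2]{As2} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021), 107615.

\bibitem[As3]{As3} S. Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem[ASS]{ASS} I. Assem, D. Simson, A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 1}, Cambridge University Press, 2006.

\bibitem[BST]{BST} T. Br\"ustle, D. Smith, H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019), 106746.

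\bibitem[De]{De} L. Demonet, \emph{Combinatorics of mutations in representation theory}, Habilitation thesis, 2017.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), no. 3, 852--892.

\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

\bibitem[Ig]{Ig} K. Igusa, \emph{Notes on the no loops conjecture}, J. Pure Appl. Algebra 69 (1990), 161--176.

\bibitem[ILP]{ILP} K. Igusa, S. Liu, C. Paquette, \emph{A proof of the strong no loop conjecture}, Adv. Math. 228 (2011), 2731--2742.

\bibitem[Ja]{Ja} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), no. 16, 7190--7237.

\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

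\bibitem[Le]{Le} H. Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. 108 (1969), 313--324.

\bibitem[Mo]{Mo} K. Mousavand, \emph{$\tau$-tilting finiteness of non-distributive algebras and their module varieties}, arXiv:1910.02251.

\bibitem[MP1]{MP1} K. Mousavand, C. Paquette, \emph{Geometric interactions between bricks and $\tau$-rigidity}, arXiv preprint, 2023.

\bibitem[MP2]{MP2} K. Mousavand, C. Paquette, \emph{Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks}, arXiv:2606.27063.

\bibitem[MP3]{MP3} K. Mousavand, C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[Sc]{Sc} K. Schlegel, \emph{Infinite $\tau$-tilting theory}, arXiv:2606.23297.

\bibitem[STV]{STV} S. Schroll, H. Treffinger, Y. Valdivieso, \emph{On band modules and $\tau$-tilting finiteness}, Math. Z. 299 (2021), 2405--2417.

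\bibitem[Yu]{Yu} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018), 35--47.

\end{thebibliography}

\end{document}
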